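\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tthree}{\ensuremath{\mathrm{T}^3}}
\newcommand{\Split}{\textsc{Split}}
\newcommand{\Anchor}{\textsc{Anchor}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The Bottleneck Ratio of Tours to Spanning Trees\\
in the Euclidean Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a finite set of points in the plane, and let $\lambda$ be the
length of a longest edge in a minimum spanning tree of $P$. It has been
known since 1960 that $P$ has a tour with no edge longer than $3\lambda$,
and Biniaz showed that the factor cannot be pushed below $\sqrt7$. We
determine the best factor, both for tours and for Hamiltonian paths. It is
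\[
  \rho=\max_{|z|=1}|z^3+z^2-1|=\sqrt{\frac{97+26\sqrt{13}}{27}}=2.6579\ldots
\]
Given the tree, a tour that meets the bound can be found in linear time.
As a consequence, if distances are raised to a power $\gamma\ge1$, the
worst-case ratio between an optimal tour and a minimum spanning tree is
$\Theta(\rho^\gamma)$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Suppose that a set $P$ of $n\ge3$ points in the plane can be connected by
edges of length at most~$1$. How long must the edges be if we want to visit
every point exactly once? Call the length of the longest edge of a geometric
graph its \emph{bottleneck}, and let $\lambda(P)$ be the smallest bottleneck
of a spanning tree of $P$. This value is attained by every minimum spanning
tree (MST). The question comes in two versions.
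\begin{itemize}
\item The \emph{tour ratio} is the supremum, over all $P$, of the smallest
  bottleneck of a Hamiltonian cycle on $P$ divided by $\lambda(P)$.
\item The ratio $\beta_K$ is defined in the same way for spanning trees of
  maximum degree $K$~\cite{Bin}. Thus $\beta_2$ concerns Hamiltonian paths,
  and it is at most the tour ratio.
\end{itemize}

\paragraph{\em Comparison with general metrics.}
The cube of a tree is Hamiltonian~\cite{Sek,Kar}, so both the tour ratio and
$\beta_2$ are at most~$3$. This uses only the triangle inequality. For tours
in general metrics it is tight, as one sees from the tree that consists of
three paths of two unit edges with a common endpoint. In the plane such
paths cannot all point away from each other, so one expects a smaller
constant. The corresponding question about total length has a disappointing
answer: the factor~$2$ of the double-tree heuristic is already tight in the
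plane~\cite{FKKRY}.

\paragraph{\em Previous work and our results.}
Ratios between bounded-degree trees and the MST were first studied for total
length~\cite{KRY,FKKRY,Chan}. For the bottleneck, Andersen and Ras~\cite{AR}
showed $\beta_4\le\sqrt3$. Biniaz~\cite{Bin} proved $\beta_4\le\sqrt2$ and
$\beta_3\le\sqrt3$, and he raised the lower bound on $\beta_2$ from $2$ to
$\sqrt7=2.6457\ldots$ To our knowledge, $\sqrt7\le\beta_2\le3$ is the state
of the art. We show that neither bound is tight and that
\[
  \beta_2=\text{tour ratio}=\rho:=\sqrt{(97+26\sqrt{13})/27}=2.6579\ldots
\]
The upper bound is Theorem~\ref{thm:upper} and the lower bound is
Theorem~\ref{thm:lower}. The result is about comparison with the spanning
tree. It does not improve the approximation factor for the bottleneck
traveling salesman problem, where Parker and Rardin~\cite{PR} obtain a
factor~$2$ by comparing with a biconnected graph.

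Our starting point is an idea of de Berg, van Nijnatten, Sitters, Woeginger
and Wolff~\cite{dB}. Sekanina's construction of a tour in the cube of a
tree, known as the \tthree-algorithm~\cite{AB}, has a free choice at each
branching. Their \emph{geometric \tthree-algorithm} makes this choice by
looking at angles, and they express the length of each shortcut through the
angles along the tree path that it replaces. This gives a $5$-approximation
for the tour of minimum total \emph{squared} length. They explicitly set
the bottleneck case aside. Their analysis amortizes over the tour, and a
single edge of their tour can still have length $3\lambda$.

We keep the idea of steering shortcuts by angles and add two ingredients.
First, each recursive call receives a direction at which it has to split the
children of its root. Second, a shortcut may replace arbitrarily many tree
edges, provided that they keep turning to the same side. Since the MST is
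plane, such a path curls up, and its ends stay close together.

Section~\ref{sec:prelim} collects the geometric tools, and
Section~\ref{sec:descents} bounds the shortcuts that we use.
Section~\ref{sec:upper} describes the algorithm. Section~\ref{sec:lower}
gives the matching example and the consequence for powers of distances.

\paragraph{\em The connection to wireless networks.}
With omnidirectional antennas, a common range of $\lambda(P)$ is necessary
and sufficient to connect the nodes~$P$. Caragiannis et al.~\cite{CKKKW} and
Dobrev et al.~\cite{DKKOMS} ask by how much the range has to grow if the
antennas are directional. If each node has one antenna that points at a
single other node, then the network is strongly connected exactly if it is
a tour. In this model the range has to grow by a factor of $\rho$ in the
worst case.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
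\section{Shortcutting a Euclidean MST}
\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section reduces the task of bounding a shortcut to an inequality about
directions only. All angles are in degrees, and we omit the degree sign. We
write $e(d)$ for the unit vector of direction $d$, regarded as a complex
number.

Fix a Euclidean MST $T$ of $P$. We use three known properties.
\begin{itemize}
\item[(T1)] The closed disk that has an edge of $T$ as diameter contains no
  other point of $P$. Two edges of $T$ meet only in a common endpoint.
\item[(T2)] If $xu$ and $uy$ are distinct edges of $T$, then
  $|xy|\ge\max(|xu|,|uy|)$. In particular $\angle xuy\ge60$.
\item[(T3)] If $x,u,v,y$ is a path in $T$, and $x$ and $y$ lie on the same
  side of the line through $u$ and $v$, then
  $\angle xuv+\angle uvy\ge150$.
\end{itemize}
The first two are standard exchange arguments. The third is
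\cite[Corollary~1]{Bin}, which follows from a result of Angelini et
al.~\cite{ABCFKS}.

We call a pair $xy$ of points of $P$ \emph{good} if $|xy|$ is at most $\rho$
times the length of the longest edge on the path from $x$ to $y$ in $T$. Our
aim is a tour that consists of good pairs.

The \emph{turn} of a polygonal path at an inner vertex is the signed change
of direction, with left turns positive. We record the edge directions of a
path as real numbers $d_1,\dots,d_m$, \emph{not} reduced modulo $360$, such
that $d_{i+1}-d_i$ is the turn between edges $i$ and $i+1$. For a real
number $\nu$, we say that $d_i$ is \emph{active} if $|d_i-\nu|<90$. The
\emph{load} of the list $d_1,\dots,d_m$, and of the path, is
\[
  \max_{\nu\in\mathbb R}\ \sum_{d_i\text{ active}}\cos(d_i-\nu).
\]
The load does not change if the path is rotated, reflected or reversed.

\begin{lemma}\label{lem:plane}
Let $\pi$ be a simple polygonal path from $x$ to $y$ whose edges have length
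at most~$\ell$. Suppose that its directions satisfy $d_j\ge d_i-180$ for all
$i<j$. Then $|xy|$ is at most $\ell$ times the load of $\pi$.
\end{lemma}

\begin{proof}
Rotate the plane so that $y$ lies vertically above $x$. Among the subpaths
of $\pi$ that gain the most height, let $\pi'$ be one with the fewest edges,
say with edges $i,\dots,j$. It gains at least $|xy|$. Its first vertex is
its unique lowest point, and its last vertex is its unique highest point.
In particular, edges $i$ and $j$ go upward. Let $\nu$ be the representative
of the upward direction with $|d_i-\nu|<90$.

Close $\pi'$ to a simple polygon as follows: from the last vertex go up,
then far to the left, then down to below $\pi'$, then to the right, and
finally up to the first vertex. This polygon is oriented counterclockwise,
so its turns sum to $360$. The four new corners already account for $360$.
Hence the total turn between the two upward segments is zero, and
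$|d_j-\nu|<90$.

For $i\le k\le j$ we have $\nu-270<d_i-180\le d_k\le d_j+180<\nu+270$. Thus
every edge of $\pi'$ that goes upward is active, and it gains at most
$\ell\cos(d_k-\nu)$.
\end{proof}

The constant $\rho$ arises from paths with three edges. Let $z=e(t)$ and
$c=\cos t$. Then
\begin{equation}\label{eq:cubic}
  |1+e(t)+e(180-2t)|^2=|z^3+z^2-1|^2=5+8c-4c^2-8c^3\le\rho^2 .
\end{equation}
Indeed, the maximum of the cubic on $[-1,1]$ is attained at
$c=(\sqrt{13}-1)/6$ and equals $(97+26\sqrt{13})/27$. Note that
$\rho^2=7.064\ldots>7$. Define
\[
  h(t)=\min\{60,\ 90-t,\ 180-5t/2\}.
\]

\begin{lemma}\label{lem:triple}
Suppose that two of three directions differ by $t\ge0$, and that the third
differs from their average by at least $h(t)$. Then the three directions
have load at most $\rho$.
\end{lemma}

\begin{proof}
Let the directions be $0$, $t$ and $d$. We may assume that all three are
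active, since otherwise the sum is at most~$2$. Then $t<180$ and
$|d-t/2|<180$, and the sum is at most $|1+e(t)+e(d)|$. We have
\[
  |1+e(t)+e(d)|^2=1+4\cos^2(t/2)+4\cos(t/2)\cos(d-t/2),
\]
which decreases with $|d-t/2|$. If $t\ge72$, the sum is at most
$1+2\cos36<\rho$. If $t<72$, it suffices to check the case $d-t/2=h(t)$. For
$h(t)=60$ the square is at most~$7$. For $h(t)=180-5t/2$ we have $d=180-2t$,
and~\eqref{eq:cubic} applies. For $h(t)=90-t$ we have $t=180-2d$,
and~\eqref{eq:cubic} applies with $d$ in place of $t$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Shortcuts Along Descents}
\label{sec:descents}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now describe the tree paths that our algorithm shortcuts, and we show
that their ends form good pairs. Two continuous, piecewise linear functions
on $[60,180]$ govern how sharply these paths have to turn.
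\[
\begin{array}{c|ccccc}
\alpha & [60,90] & [90,105] & [105,120] & [120,150] & [150,180]\\ \hline
f(\alpha) & 60 & 240-2\alpha & 240-2\alpha & 180-3\alpha/2 & 30-\alpha/2\\
g(\alpha) & 60 & 150-\alpha & 360-3\alpha & 180-3\alpha/2 & 30-\alpha/2
\end{array}
\]

\begin{lemma}\label{lem:fg}
The following hold for $\alpha,\beta\in[60,180]$.
\begin{enumerate}
\item[(a)] Both functions are nonincreasing,
  $-60\le f\le g\le60$, and $f(120)=g(120)=0$.
\item[(b)] We have $\alpha+f(\alpha)\ge105$, and $\alpha+f(\alpha)\ge120$
  if $\alpha\le120$.
\item[(c)] We have $\alpha+g(\alpha)\le150$, and $\alpha+g(\alpha)\le120$
  if $\alpha\ge120$.
\item[(d)] We have $f(\alpha)\ge\min\{60,\,180-3\alpha/2\}$.
\item[(e)] If $2\alpha+\beta\le360$, then $g(\alpha)+g(\beta)\ge0$.
\item[(f)] If $\alpha\le120$ and $\alpha+\beta\le240$, then
  $f(\alpha)+g(\beta)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
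Parts (a)--(d) can be read off the table. Part~(e) is clear for
$\alpha\le90$. For $90\le\alpha\le120$ the table gives
$g(\alpha)+g(360-2\alpha)=0$, and we use monotonicity. For $\alpha\ge120$ we
have $\beta\le120$ and $2\beta+\alpha\le360$, so we can exchange $\alpha$
and $\beta$. Part~(f) is clear if $\beta\le120$ or $f(\alpha)=60$. Otherwise
$f(\alpha)=2(120-\alpha)\ge2(\beta-120)$, while
$g(\beta)\ge-\frac32(\beta-120)$ by (a) and~(d).
\end{proof}

Root $T$ at a leaf. Let $u$ be a vertex with parent $p$, and let $v$ be a
child of $u$. We denote by $\tau(v)$ the turn of the path $p,u,v$ at $u$.
By~(T2), $|\tau(v)|\le120$.

A downward path $x_0,\dots,x_m$ in $T$, where $x_0$ is not the root, is a
\emph{left descent from $x_0$ with threshold $\sigma$} if one of the
following holds:
\begin{itemize}
\item $m=0$;
\item $m=1$ and $\tau(x_1)\ge\sigma$;
\item $m\ge2$, and there is a $\beta\in[60,180]$ such that
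  $\tau(x_1)\ge\sigma+\beta$ and $x_1,\dots,x_m$ is a left descent from
  $x_1$ with threshold $f(\beta)$.
\end{itemize}
\emph{Right descents} are defined in the same way with $-\tau$ in place of
$\tau$. A descent remains a descent if its threshold is lowered. In a left
descent with threshold at least $-60$, the last turn is at least $-60$ and
all other turns are nonnegative. Every statement below also holds with left
and right, and clockwise and counterclockwise, exchanged.

In the next two lemmas, the edge that enters $x_0$ from its parent has
direction $0$, and $d_1,\dots,d_m$ are the directions of the edges of the
descent.

\begin{lemma}\label{lem:spacing}
A left descent with threshold $\sigma$ satisfies $d_i\ge\sigma+105(i-1)$ for
all $i$. Of any two of its edges, both have direction at least $\sigma+60$,
and one has direction at least $\sigma+120$.
\end{lemma}

\begin{proof}
We have $d_1\ge\sigma$. For $i\ge2$, induction gives
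\[
  d_i\ge d_1+f(\beta)+105(i-2)\ge\sigma+\beta+f(\beta)+105(i-2),
\]
and the first claim follows from Lemma~\ref{lem:fg}(b). Let $m\ge2$. Then
$d_1\ge\sigma+\beta\ge\sigma+60$. If $\beta\ge120$, then
$d_1\ge\sigma+120$. Otherwise $d_2\ge\sigma+120$, again by
Lemma~\ref{lem:fg}(b). Together with the first claim this gives the second.
\end{proof}

\begin{lemma}\label{lem:descent}
For a left descent with threshold $-60$, the list $0,d_1,\dots,d_m$ has load
at most $\rho$.
\end{lemma}

\begin{proof}
We use induction on $m$. The case $m\le1$ is trivial, so let $m\ge2$ and fix
$\nu$. If the direction $0$ is not active, we apply the induction hypothesis
to $x_1,\dots,x_m$, which has threshold $f(\beta)\ge-60$. So assume that $0$
is active. Then $\nu<90$. By Lemma~\ref{lem:spacing}, no $d_i$ with $i\ge4$
is active, and $d_3\ge150$ if it exists. If $d_3$ is active, then $0$ and
$d_3$ together contribute at most $2\cos75$, and the sum is at most
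$2+2\cos75<\rho$.

It remains to consider $0,d_1,d_2$. We have $d_1\ge\beta-60\ge0$, so
Lemma~\ref{lem:fg}(d) gives
$d_2-d_1\ge f(\beta)\ge\min\{60,\,90-3d_1/2\}$. Hence
$d_2-d_1/2\ge\min\{60,\,90-d_1\}\ge h(d_1)$, and Lemma~\ref{lem:triple}
applies.
\end{proof}

Our tour will mostly consist of two kinds of shortcuts. Both pass from one
edge at a vertex $u$ to the next edge around $u$. The first kind continues
with a descent at one end, the second kind at both ends.

\begin{lemma}\label{lem:one}
Let $x$ be a neighbor of $u$, and let $v$ be a child of $u$ that lies at
clockwise angle $\alpha\in[60,180]$ from $x$ around $u$. Let $y$ be the end
of a left descent from $v$ with threshold $-g(\alpha)$. Then the path from
$x$ to $y$ has load at most $\rho$, and $xy$ is good.
\end{lemma}

\begin{proof}
Put $t=180-\alpha$ and $\sigma=-g(\alpha)$. The directions of the path are
$-t,0,d_1,\dots,d_m$. Only the last turn can be negative, and it is at least
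$-60$. By Lemma~\ref{lem:plane}, it suffices to bound the load.

Fix $\nu$. By Lemma~\ref{lem:descent} we may assume that $-t$ is active, so
$\nu<90-t$. By Lemma~\ref{lem:fg}(c),
\begin{equation}\label{eq:window}
  \nu-\sigma<\alpha+g(\alpha)-90\le60 .
\end{equation}
By Lemma~\ref{lem:spacing}, no $d_i$ with $i\ge3$ is active.

\smallskip\noindent
\textbf{Case I:} At most one $d_i$ is active.

This $d_i$ exceeds the average of $-t$ and $0$ by at least $\sigma+t/2$. For
$\alpha$ in $[150,180]$, $[120,150]$ and $[105,120]$, this number equals
$60$, $90-t$ and $180-5t/2$, respectively. For $\alpha\le105$ we have
$h(t)<0$. In all cases Lemma~\ref{lem:triple} applies.

\smallskip\noindent
\textbf{Case II:} Both $d_1$ and $d_2$ are active.

By Lemma~\ref{lem:spacing}, $\nu-\sigma>30$. So~\eqref{eq:window} and
Lemma~\ref{lem:fg}(c) force $\alpha<120$, that is, $t>60$. We have
$-30<\nu<30$, so $0$ is active. As $\nu<\sigma+60$, Lemma~\ref{lem:spacing}
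shows that $d_1$ and $d_2$ contribute at most
\[
  \cos(\sigma+60-\nu)+\cos(\sigma+120-\nu)=\sqrt3\cos(\sigma+90-\nu).
\]
The directions $-t$ and $0$ contribute $A\cos(\nu+t/2)$, where
$A=2\cos(t/2)$. The square of the total is therefore at most
\[
  A^2+3+2\sqrt3A\cos\psi,\qquad\text{where }\psi=\sigma+90+t/2\le150 .
\]
From $\sigma\ge30-t$ and $\sigma\ge-60$ we get
$\psi\ge\max\{120-t/2,\ 30+t/2\}\ge75$. If $t\le75$, then $A\le\sqrt3$ and
$\psi\ge82.5$, and the square is less than $6.8$. If $t\ge75$, then
$A<1.587$, and the square is less than $6.95$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $\alpha,\alpha'\ge60$ with $\alpha+\alpha'\le180$. Let $v'$ and $v$ be
children of $u$, with $v$ at clockwise angle $\alpha$ from $v'$. Let $x$ be
the end of a right descent from $v'$ with threshold $f(\alpha')$, and let
$y$ be the end of a left descent from $v$ with threshold $-f(\alpha)$. Then
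$xy$ is good.
\end{lemma}

\begin{proof}
Put $t=180-\alpha\in[60,120]$. Since $\alpha'\le t$, we have
$f(\alpha')\ge f(t)\ge0$. Traverse the path from $x$ to $y$, and let $v'u$
and $uv$ have directions $-t$ and $0$. Call the edges before $v'$
\emph{early} and those after $v$ \emph{late}. Only the last turn can be
negative, and it is at least $-60$. So it again suffices to bound the load.

Fix $\nu$. If no early edge is active, we apply Lemma~\ref{lem:one}, using
$-f(\alpha)\ge-g(\alpha)$. If no late edge is active, we apply it to the
reversed path, using $f(\alpha')\ge0\ge-g(\alpha)$. So assume that edges of
both kinds are active.

By Lemma~\ref{lem:spacing}, early edges have direction at most
$-t-f(t)\le-120$, and late edges have direction at least
$-f(\alpha)\ge-60$. Hence $-150<\nu<-30$. By the same lemma, of any two
early edges one has direction at most $-240$, and of any two late edges one
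has direction at least $60$. So exactly one edge of each kind is active, and
we are left with the four directions
\[
  a\le-t-f(t),\qquad -t,\qquad 0,\qquad b\ge-f(\alpha).
\]
We claim that a translation or a reflection maps them to numbers
$p,p',q,q'$ with
\begin{equation}\label{eq:quad}
  p+p'\le0,\qquad p,p'\le30,\qquad q\ge60,\qquad q'\ge120 .
\end{equation}
If $t\ge90$, then $a\le t-240$ and $b\ge-60$. We use $d\mapsto d+120$ and
let $p,p',q,q'$ be the images of $a,-t,b,0$. If $t\le90$, then $a\le-t-60$
and $b\ge120-2t$. We use $d\mapsto60-t-d$ and let $p,p',q,q'$ be the images
of $0,b,-t,a$. In both cases~\eqref{eq:quad} holds.

It remains to bound the load of $p,p',q,q'$. The triple $p,p',q$ has load at
most $\rho$ by Lemma~\ref{lem:triple}. So has every other triple, as it
contains two directions that differ by at least $90$. If all four directions
are active for some $\nu$, then $30<\nu<90$, and $p$ and $p'$ together
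contribute at most $2\cos(\nu-(p+p')/2)\le2\cos\nu$. For $\nu\le60$ the
total is at most
\[
  2\cos\nu+\cos(60-\nu)+\cos(120-\nu)=2\cos\nu+\sqrt3\sin\nu\le\sqrt7 .
\]
For $\nu\ge60$ it is at most
$2\cos\nu+1+\cos(120-\nu)=1+\sqrt3\cos(\nu-30)\le5/2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Tour with Bottleneck $\rho\lambda$}
\label{sec:upper}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The algorithm consists of two mutually recursive procedures. Each takes a
vertex $u$ other than the root and returns a Hamiltonian path on the vertex
set of the subtree $T_u$. All edges of this path are good.
\begin{itemize}
\item $\Anchor(u)$ returns a path from $u$ to a vertex $W(u)$ that forms a
  good pair with the parent of~$u$.
\item $\Split(u,\sigma)$ returns a path between the end $L(u)$ of a left
  descent from $u$ with threshold $\sigma$ and the end $R(u)$ of a right
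  descent from $u$ with threshold $-\sigma$.
\end{itemize}
The children $v$ of $u$ with $\tau(v)\ge\sigma$ form the \emph{left fan},
and the other children form the \emph{right fan}. We call $\sigma$
\emph{feasible} for $u$ if any two values of $\tau$ within the same fan
differ by at most $180$. We call $\Split$ only with feasible values. By~(T2),
every $\sigma\in[-60,60]$ is feasible.

The procedure $\Anchor$ is where we use the rule of de Berg et
al.~\cite{dB}. If $u$ has two children, then the child whose edge makes the
smaller angle with the parent edge is the one that gets linked to the
parent.

\begin{theorem}\label{thm:upper}
Let $P$ be a set of $n\ge3$ points in the plane with MST $T$. Then $P$ has a
tour all of whose edges are good, and in which every edge of $T$ is used by
the tree paths of exactly two tour edges. In particular, the tour has
bottleneck at most $\rho\,\lambda(P)$. Given $T$, it can be computed in
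$O(n)$ time in the real RAM model.
\end{theorem}

\begin{proof}
We define both procedures by induction on the size of $T_u$. If $u$ has no
children, both return the path that consists of $u$ alone.

\medskip\noindent
\emph{The procedure $\Split(u,\sigma)$.}
We construct a path that starts at $u$, visits the subtrees of the right
fan, and ends in $R(u)$. The left fan is treated symmetrically, and the two
paths are joined at $u$.

If the right fan is empty, we set $R(u)=u$. Otherwise let $v_0,\dots,v_m$ be
its members in order of decreasing $\tau$, that is, in clockwise order. Put
$\alpha_i=\tau(v_{i-1})-\tau(v_i)\ge60$. By feasibility,
$\alpha_1+\dots+\alpha_m\le180$. We call $\Anchor(v_0)$ and, for $i\ge1$,
$\Split(v_i,-f(\alpha_i))$. Then we concatenate the paths in the order
\[
  u,\quad W(v_0)\cdots v_0,\quad L(v_1)\cdots R(v_1),\quad\dots,\quad
  L(v_m)\cdots R(v_m).
\]
The pair $uW(v_0)$ is good by induction. The pair $v_0L(v_1)$ is good by
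Lemma~\ref{lem:one}, as $-f\ge-g$. For $1\le i<m$, the pair
$R(v_i)L(v_{i+1})$ is good by Lemma~\ref{lem:two} with $\alpha'=\alpha_i$
and $\alpha=\alpha_{i+1}$.

If $m=0$, the path ends in $R(u)=v_0$, and $-\tau(v_0)\ge-\sigma$. If
$m\ge1$, it ends in $R(u)=R(v_m)$. Here $-\tau(v_m)\ge-\sigma+\alpha_m$, and
$R(v_m)$ is the end of a right descent from $v_m$ with threshold
$f(\alpha_m)$. In both cases $R(u)$ is the end of a right descent from $u$
with threshold $-\sigma$.

\medskip\noindent
\emph{The procedure $\Anchor(u)$.}
Let $p$ be the parent of $u$, and let $v_1,\dots,v_k$ be the children of $u$
in clockwise order, starting from $p$. Put $v_0=v_{k+1}=p$, and let
$\alpha_i\ge60$ be the clockwise angle from $v_{i-1}$ to $v_i$. Thus
$\alpha_1+\dots+\alpha_{k+1}=360$. By symmetry we are free to reverse the
orientation.

We call $\Anchor(v_k)$ and, for $i<k$, $\Split(v_i,\sigma_i)$ with values
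$\sigma_i$ to be chosen below. We return the path
\[
  u,\quad W(v_k)\cdots v_k,\quad R(v_{k-1})\cdots L(v_{k-1}),\quad\dots,\quad
  R(v_1)\cdots L(v_1).
\]
The pair $uW(v_k)$ is good by induction. If $k=1$, the path ends in
$W(u)=v_1$, and $pv_1$ is good since $\rho>2$. For $k\ge2$ it ends in
$W(u)=L(v_1)$, and we have to check the pairs
\[
  pL(v_1),\qquad R(v_i)L(v_{i+1})\quad(1\le i\le k-2),\qquad R(v_{k-1})v_k .
\]

\smallskip\noindent
\textbf{Case I:} $k\ge3$.

If $k=3$, we choose the orientation such that
$\alpha_1+\alpha_2\le\alpha_3+\alpha_4$. If $k\ge4$, any two of the angles
sum to at most $180$. In either case $\alpha_i+\alpha_{i+1}\le180$ for
$1\le i\le k-2$. We set $\sigma_i=-f(\alpha_i)$. Then $pL(v_1)$ is good by
Lemma~\ref{lem:one}, and the pairs $R(v_i)L(v_{i+1})$ are good by
Lemma~\ref{lem:two}. We have $\alpha_{k-1}\le120$ and
$\alpha_{k-1}+\alpha_k\le240$. So $\alpha_k\le180$, and
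Lemma~\ref{lem:fg}(f) gives $f(\alpha_{k-1})\ge-g(\alpha_k)$. Hence
$R(v_{k-1})v_k$ is good by the mirror image of Lemma~\ref{lem:one}.

\smallskip
If $k=2$, we choose the orientation such that $\alpha_1\le\alpha_3$. Then
$2\alpha_1+\alpha_2\le360$.

\smallskip\noindent
\textbf{Case II:} $k=2$ and $\alpha_2\le180$.

We set $\sigma_1=-g(\alpha_1)$. Then $pL(v_1)$ is good by
Lemma~\ref{lem:one}. The right descent to $R(v_1)$ has threshold
$g(\alpha_1)$, which is at least $-g(\alpha_2)$ by Lemma~\ref{lem:fg}(e). So
$R(v_1)v_2$ is good by the mirror image of Lemma~\ref{lem:one}.

\smallskip\noindent
\textbf{Case III:} $k=2$ and $\alpha_2>180$.

Here $\alpha_1=90-\eta$ with $0<\eta\le30$, and $\alpha_2=180+t$ with
$0<t\le2\eta$. We set $\sigma_1=-60-\eta$. This value is feasible. Indeed,
the path $p,u,v_1$ turns left, so (T3) shows that every child $w$ of $v_1$
has $\tau(w)\le30+\alpha_1=120-\eta$. Hence the left fan of $v_1$ spans at
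most $180$. The right fan spans less than $60$, so it has at most one
member.

Consequently $R(v_1)$ is $v_1$ or a child of $v_1$. In the first case
$R(v_1)v_2$ is good since $\rho>2$. In the second case, the path from $v_2$
to $R(v_1)$ has directions $-t,0,d$ with $-120\le d\le-60-\eta\le-60-t/2$.
So the pair is good by Lemmas~\ref{lem:plane} and~\ref{lem:triple}.

To bound $|pL(v_1)|$, we cut off the sharp corner at $u$. By~(T2),
$|pv_1|\ge|uv_1|$, which means $|pu|\ge2|uv_1|\cos\alpha_1$. Hence the foot
$u^*$ of the perpendicular from $v_1$ to the line through $p$ and $u$ lies
in the interior of the edge $pu$. In the tree path from $p$ to $L(v_1)$,
replace $u$ by $u^*$. No edge becomes longer.

The new path is still simple. The triangle $uu^*v_1$ lies in the disk with
diameter $uv_1$, so by~(T1) it contains no point of $P$ other than $u$
and~$v_1$. An edge of the descent that met $u^*v_1$ in a point other than
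$v_1$ would therefore also meet $pu$, or meet $uv_1$ in a point other
than~$v_1$. This is impossible by~(T1).

The new path turns left by $90$ at $u^*$, and its turn at $v_1$ has grown by
$\eta$. So its turns after $u^*$ satisfy the conditions of a left descent
with threshold $-60=-g(90)$. The proof of Lemma~\ref{lem:one} uses only
these conditions and the simplicity of the path. It shows, with $\alpha=90$,
that $pL(v_1)$ is good.

\medskip\noindent
\emph{The tour.}
The root $p$ of $T$ is a leaf, so it has a single child $u$. We close the
path $\Anchor(u)$ with the good pairs $W(u)p$ and $pu$. The resulting tour
visits each subtree $T_v$ consecutively, so the edge from $v$ to its parent
is used by exactly two tour edges. There is one call for each vertex other
than the root. Since all degrees are at most~$6$, each call needs constant
time apart from the recursion.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
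\section{The Lower Bound}
\label{sec:lower}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we build point sets from the configuration that gives
equality in~\eqref{eq:cubic}. Let $z=e(t)$, where $\cos t=(\sqrt{13}-1)/6$
and $t\approx64.26$. Put
\[
  o=0,\qquad u=1,\qquad a_j=1+z-jz^{-2}\quad(j\ge0).
\]
Thus $a_0\approx(1.434,0.901)$, $a_1\approx(2.057,1.683)$ and
$a_2\approx(2.680,2.465)$. Let $b_j$ be the mirror image of $a_j$ in the
$x$-axis, and let a prime denote the mirror image in the $y$-axis. The
picture is a horizontal path $u',o,u$ with two straight legs attached at
each end. It is a tree whose edges all have length~$1$. The legs are tilted
so that
\[
  |oa_1|=|z^3+z^2-1|=\rho\qquad\text{and}\qquad
  |b_0a_1|=|z-z^{-1}-z^{-2}|=|z^3+z^2-1|=\rho ,
\]
where the last step uses complex conjugation. Let
\[
  Q=\{o,u,u'\}\cup\{b_j,\ a_j',\ b_j' : j=0,1,2\}.
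\]
We call a pair of points \emph{short} if their distance is less than $\rho$.

\begin{lemma}\label{lem:gadget}
Let $P\supseteq Q\cup\{a_0,a_1\}$, and suppose that no point of
$P\setminus(Q\cup\{a_0\})$ forms a short pair with a point of
$Q\setminus\{u\}$. Then there is no Hamiltonian cycle or path on $P$ that
uses only short pairs and in which all points of $Q$ have degree~$2$.
\end{lemma}

\begin{proof}
We have $|ub_2|>2.98$ and $|b_0b_0'|>2.86$. From these values, the two
distances equal to $\rho$, and the coordinates above, we obtain the
following lists of short pairs. The lists for $a_j'$ and $b_j'$ are mirror
images of those for $b_j$.
\[
\begin{array}{c|l}
\text{point}&\text{forms a short pair with}\\ \hline
b_2 & b_1,\ b_0\\
b_1 & b_2,\ b_0,\ u\\
b_0 & b_2,\ b_1,\ u,\ u',\ o,\ a_0\\
o   & u,\ u',\ a_0,\ b_0,\ a_0',\ b_0'
\end{array}
\]
Suppose that such a cycle or path $H$ exists. It contains no cycle inside
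$Q\cup\{a_0\}$, since it also visits $a_1$. The neighbors of $b_2$ in $H$
are $b_1$ and $b_0$. The pair $b_1b_0$ would close a triangle, so $H$
contains the path $b_0,b_2,b_1,u$. In the same way, $H$ contains the path
\[
  a_0',\ a_2',\ a_1',\ u',\ b_1',\ b_2',\ b_0' .
\]
Each end of this path needs one more neighbor, which can only be $o$ or $u$.
They cannot both take $o$, as this closes a cycle. They cannot both take
$u$, as $u$ is already adjacent to $b_1$. So one takes $o$ and the other
takes $u$, and $H$ contains a path from $o$ to $b_0$ through all of $Q$.

Now $o$ and $b_0$ each need one more neighbor. Either they are adjacent, or
both are adjacent to $a_0$. Both options close a cycle inside
$Q\cup\{a_0\}$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:lower}
There is a set of $15$ points with $\lambda\le1$ on which every tour has
bottleneck at least $\rho$. There is a set of $97$ points with $\lambda\le1$
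on which every Hamiltonian path has bottleneck at least $\rho$. Hence the
tour ratio and $\beta_2$ are both equal to $\rho$.
\end{theorem}

\begin{proof}
No point $a_j$ with $j\ge1$ forms a short pair with a point of
$Q\setminus\{u\}$. Indeed, both coordinates of $a_j$ increase with $j$, so
its distances to $o$ and $b_0$ are at least $\rho$. Each remaining point
differs from $a_j$ by more than $3$ in one coordinate. So
Lemma~\ref{lem:gadget} applies to $Q\cup\{a_0,a_1,a_2\}$, which proves the
first claim.

For the second claim, take $Q\cup\{a_0,\dots,a_{20}\}$ together with its
rotations by $120$ and $240$ about $a_{20}$. This set has $97$ points and a
spanning tree with unit edges. All of $Q$ lies within distance $6$ of $a_0$.
The two rotated copies of the segment $a_0a_{20}$ have distance $20$ from
$a_0$, and each rotated copy of $Q$ lies within distance $6$ of one of them.
Hence the hypothesis of Lemma~\ref{lem:gadget} holds for each of the three
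copies of $Q$. In any Hamiltonian path, one of these copies contains neither
end. By the lemma, the path uses a pair that is not short.

The last claim follows from Theorem~\ref{thm:upper}.
\end{proof}

Now give each pair $xy$ the weight $|xy|^\gamma$, where $\gamma\ge1$. Let
$r(\gamma)$ be the supremum, over all planar point sets, of the ratio
between the weights of an optimal tour and an MST. The analysis of de Berg
et al.~\cite{dB} gives $r(\gamma)\le3^{\gamma-1}+\sqrt6^{\,\gamma}/3$ for
$\gamma\ge2$. The next bound is better for $\gamma\ge15$, and it has the
right order of growth.

\begin{corollary}
For all $\gamma\ge1$ we have $\rho^\gamma/14\le r(\gamma)\le2\rho^\gamma$.
\end{corollary}

\begin{proof}
The tree $T$ is an MST for every $\gamma$. Charge each edge of the tour in
Theorem~\ref{thm:upper} to the longest tree edge that it uses. Every tree
edge is charged at most twice, each time with at most $\rho^\gamma$ times
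its own weight. For the lower bound, the $15$ points of
Theorem~\ref{thm:lower} have a spanning tree of weight $14$, and every tour
on them has an edge of weight at least $\rho^\gamma$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our results can be phrased in terms of disk graphs. If the unit disk graph
of at least three points is connected, then joining all pairs at distance at
most $\rho$ yields a Hamiltonian graph. For any smaller distance, the
resulting graph may not even have a Hamiltonian path.

The upper bound depends on the plane in two ways: the edges at a vertex have
a cyclic order, and a simple path that keeps turning must curl up. We do not
know the ratio in $\mathbb R^3$, or whether it stays bounded away from $3$
as the dimension grows. In the plane, the exact values of $\beta_3$ and
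$\beta_4$ are not determined by our method.

\end{document}
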